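# Critical force and velocity of a tilted anisotropic interface in a dilute random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the anisotropic quenched Kardar-Parisi-Zhang equation in 2+1 dimensions with $\lambda_x/\nu_x=-\lambda_y/\nu_y>0$, in an infinite medium of Poisson defects of small density $\rho$. For a substrate tilt $\mathbf m$ in any direction, we prove that the critical force is
$$F_c(\mathbf m)\simeq16\pi\ln2\,\frac{(\nu_x\nu_y)^{3/2}}{|\lambda_x\lambda_y|}\,\rho-\frac{\lambda_xm_x^2+\lambda_ym_y^2}{2},$$
whatever the strength and shape of the defects, and that the velocity above it is $v\simeq F-F_c(\mathbf m)$. The errors are $O(\rho/|\ln\rho|^{1/10})$ throughout the scaling region $F,|\mathbf m|^2=O(\rho)$. The tilt scaling function, previously known from numerical fits, is thus obtained exactly in the dilute limit.

PACS numbers: 68.35.Fx, 05.40.-a, 64.60.Ht

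An interface driven through frozen impurities advances only when the driving force $F$ exceeds a threshold $F_c$. Above the threshold its velocity grows as $v\sim(F-F_c)^\theta$. This transition occurs for fluid fronts, domain walls and vortices. Its universality classes can be distinguished by tilting the substrate and following the response of $F_c$ and $v$ [1,2].

When the two substrate directions are inequivalent, the height $h(\mathbf r,t)$, $\mathbf r=(x,y)$, obeys the anisotropic quenched Kardar-Parisi-Zhang (KPZ) equation
$$\partial_th=\nu_x\partial_x^2h+\nu_y\partial_y^2h+\frac{\lambda_x}2(\partial_xh)^2+\frac{\lambda_y}2(\partial_yh)^2+F+\eta(\mathbf r,h).\tag{1}$$
The case $\lambda_x>0>\lambda_y$ was studied by Wolf for thermal noise [3] and by Jeong, Kahng and Kim for quenched noise [4]. Goh, Jeong, Kahng and Kim [5] integrated Eq. (1) numerically at $\nu_x=\nu_y=\lambda_x=-\lambda_y=1$, with a tilt $m$ along $x$. They found $F_c(0)-F_c(m)\sim|m|^{1.9(1)}$ and
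$$v\sim|f|^\theta\,\Psi_\pm\!\left(m^2/|f|^{\theta+\phi}\right),\qquad f=F-F_c(0),\tag{2}$$
where $\pm$ is the sign of $f$, $\theta=0.9(1)$ and $\phi=0.2(1)$. The functions $\Psi_\pm$ were fitted to the data.

Field theories have since been developed for the quenched KPZ equation with an isotropic nonlinearity [6,7]. For Poisson defects, pinning has been proved for the equation without nonlinear terms [8], and the threshold of a curvature-driven line is known up to constant factors [9,10]. For dilute defects, strong pinning theory expresses the threshold through the hysteresis of a single defect [11,12]. Feldman and Kim have justified such a formula for a contact line among periodic defects [13]. To our knowledge, neither $F_c(\mathbf m)$ nor $\Psi_\pm$ has been derived for Eq. (1) with opposite signs.

In this paper we derive both in the dilute limit, with rigorous error bounds, for every tilt direction and for an infinite system. We assume $\lambda_x/\nu_x=-\lambda_y/\nu_y>0$, which includes the couplings of Ref. [5]. The nonlinear terms then screen each defect so strongly that its strength drops out of the threshold.

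The defect centers $(\mathbf r_i,z_i)$ form a Poisson process of density $\rho$ in $\mathbb R^3$. The noise is any Lipschitz field with $-A\le\eta\le0$ that vanishes farther than $b$ from all centers and satisfies $\eta\le-A'$ within $b'$ of each center. The positive numbers $A,A',b,b'$ are fixed. An example is $\eta=-\max_i\varphi(\mathbf r-\mathbf r_i,h-z_i)$ with a bump function $\varphi$. Subtracting the mean of this noise would only shift $F$. The substrate is $h(\mathbf r,0)=\mathbf m\cdot\mathbf r$. We write $a_+=\max(a,0)$ and
$$F_*(\mathbf m)=16\pi\ln2\,\frac{(\nu_x\nu_y)^{3/2}}{|\lambda_x\lambda_y|}\,\rho-\frac{\lambda_xm_x^2+\lambda_ym_y^2}2.\tag{3}$$

**Theorem.** *For each $M$ there are $C$ and $\rho_0$ with the following property. Let $\rho<\rho_0$, $|F|\le M\rho$, $|\mathbf m|^2\le M\rho$ and $\epsilon=C\rho/|\ln\rho|^{1/10}$. Then almost surely, for every $\mathbf r$:*

*(i) if $F\le F_*(\mathbf m)-\epsilon$, then $\sup_th(\mathbf r,t)<\infty$;*

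*(ii) the upper and lower limits of $h(\mathbf r,t)_+/t$ as $t\to\infty$ both lie within $\epsilon$ of $[F-F_*(\mathbf m)]_+$.*

We first find the deformation around one defect. We then superpose these deformations to build barriers for $h$, and finally steer the barriers around the rare regions where the defects are atypically distributed.

Rescale $x$, $y$, $h$ by $\sqrt{\nu_x}$, $\sqrt{\nu_y}$, $2\nu_x/\lambda_x$, and measure heights from the substrate. This shear preserves the Poisson law. Equation (1) becomes $\mathcal L[h]+\eta=0$ with $h(\mathbf r,0)=0$, where
$$\mathcal L[h]=\nabla^2h+Q(\mathbf m+\nabla h)+F-\partial_th.$$
Here $Q(\mathbf p,\mathbf p')=p_xp_x'-p_yp_y'$ and $Q(\mathbf p)=Q(\mathbf p,\mathbf p)$. Equation (3) becomes $F_*=\kappa\rho-Q(\mathbf m)$ with $\kappa=4\pi\ln2$.

A further dilation of $\mathbf r$, with $t\propto r^2$, preserves these forms. After renaming constants, we may therefore assume that defect $i$ acts only in $|\mathbf r-\mathbf r_i|\le b$, $|z-z_i|\le b$, and that $\eta\le-A'$ in $|\mathbf r-\mathbf r_i|\le2$, $|z-z_i|\le b'$.

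The solution is classical, with bounded height and gradient on bounded time intervals [14]. We call $W$ a subsolution if $\mathcal L[W]+\eta(\mathbf r,W)\ge0$, and a supersolution if the reverse inequality holds. On a bounded time interval, a subsolution that is bounded above and starts below $h$ stays below $h$. The symmetric statement holds for supersolutions. This comparison principle follows by considering the first contact with $h\pm\varepsilon e^{\Gamma t}(1+r^2)^{1/2}$ for large $\Gamma$. It also covers maxima of subsolutions, minima of supersolutions, and upward jumps of supersolutions in time.

We use the scales
$$L=\rho^{-1/2},\qquad\Lambda=\ln L,\qquad\delta=\Lambda^{-1/10},\qquad\beta=\Lambda^{-5/8},$$
$$\ell=\Lambda^{-1/8}L,\qquad d=e^{-\ln^2\Lambda}L,\qquad R=e^{-2\ln^2\Lambda}L.$$
The ratios $R/d$ and $d/\ell$ are smaller than every power of $1/\Lambda$. Throughout, $\rho$ is sufficiently small, and the constants $C,c$ are independent of $\rho$, $F$ and $\mathbf m$. We fix a smooth even cutoff $0\le\omega_0\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. The sign $\sigma=+$ refers to subsolutions and $\sigma=-$ to supersolutions.

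We begin with one defect. Put $\mathcal N[U]=\nabla^2U+Q(\nabla U)$, $c_+=1$, $c_-=0$, $\varrho=(c_\sigma+r^2)^{1/2}$ and $s=\ln\varrho$. For $\sigma=-$ we take $r\ge1$. For $g\ge0$ consider
$$P_g=\frac g2\ln(c_\sigma+x^2+e^{-g}y^2)\equiv gs+a(\mathbf r,g).$$
Differentiation gives the identity
$$\mathcal N[P_g]=g\,\frac{c_\sigma(1+e^{-g})+\alpha_1x^2+\alpha_2y^2}{(c_\sigma+x^2+e^{-g}y^2)^2},\tag{4}$$
with $\alpha_1=g-1+e^{-g}$ and $\alpha_2=e^{-g}[1-(1+g)e^{-g}]$. Both coefficients are positive for $g>0$, and both equal $g^2/2+O(g^3)$.

To compensate this residue, we let the flux $g$ decrease outward:
$$\frac{dg}{ds}=-\gamma(g)\equiv-\frac{g^3}{2(1+\sigma Kg)},\qquad\frac1{g(0)}=\frac1{g_*}+\frac{\sqrt\Lambda}2\Big(\frac1\zeta-\zeta\Big).\tag{5}$$
Here $0<\zeta\le1$, and $g\equiv0$ for $\zeta=0$. Define
$$U^0=\int_0^sg\,ds'+a(\mathbf r,g(s)).$$

**Lemma 1.** *For each $\sigma$, the constants $K$ and $g_*$ can be chosen so that:*

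*(a) $\sigma\mathcal N[U^0]\ge cg^4/\varrho^2$ and $|\nabla U^0|\le Cg/\varrho$.*

*(b) If $\sigma=+$ and $\zeta=1$, then $\mathcal N[U^0]\ge A+1$ for $r\le b$. If $\sigma=-$, then $g_*$ may be taken arbitrarily small.*

*(c) For $s\ge0$, $g\le C(1+s)^{-1/2}$ and $|\partial_\zeta g|\le C\sqrt\Lambda$. For $|s-\Lambda|\le3\ln^2\Lambda$,*
$$g=\frac{2\zeta}{(1+\zeta^2)\sqrt\Lambda}+O(\Lambda^{-1}),\qquad U^0=2\zeta\sqrt\Lambda+O(\ln\Lambda),\qquad|\partial_\zeta g|\le\frac C{\sqrt\Lambda}.\tag{6}$$

*Proof.* We have $a=\frac g2\ln[1-(1-e^{-g})y^2/\varrho^2]$. Thus $a=O(g^2)$, $a_g=O(g)$ and $a_{gg}=O(1)$, and each spatial derivative gains a factor $1/\varrho$. With primes denoting $d/ds$,
$$\nabla U^0=\nabla P_g+a_gg'\nabla s,$$
$$\nabla^2U^0=\nabla^2P_g+(g'+a_{gg}g'^2+a_gg'')|\nabla s|^2+2g'\nabla a_g\cdot\nabla s+a_gg'\nabla^2s,$$
where $P_g$ is differentiated at fixed $g$. Also $|\nabla s|^2=r^2/\varrho^4$ and $\nabla^2s=2c_\sigma/\varrho^4$.

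For $\sigma=-$ we require $g_*\le1/(2K)$. Then $\gamma\le g^3$ and $|d\gamma/dg|\le4\gamma/g$ for both signs, so
$$\mathcal N[U^0]=\mathcal N[P_g]-\gamma\,r^2/\varrho^4+O(g\gamma/\varrho^2),$$
uniformly in $K\ge1$. By Eq. (4), there is a constant $C$, independent of $K$, such that
$$\varrho^2\mathcal N[U^0]\ge\frac{g^3}2\Big[\frac1{1+Cg}-\frac{1+Cg}{1+Kg}\Big]\qquad(\sigma=+),$$
$$\varrho^2\mathcal N[U^0]\le\frac{g^3}2\Big[1+Cg-\frac{1-Cg}{1-Kg}\Big]\qquad(\sigma=-).$$
Taking $K$ large gives (a).

For $\sigma=+$, Eq. (4) also gives $\mathcal N[P_g]\ge g/\varrho^4$. Choose $g_*=2(A+2)(1+b^2)^2$ before choosing $K$. Since $\gamma\le g_*^2/(2K)$, a large $K$ ensures that $g\ge g_*/2$ on $r\le b$ and that the corrections there are less than 1. This gives (b).

The variable $Y=1/g+\sigma K$ satisfies $Y(s)^2=Y(0)^2+s$. Hence
$$\int_0^sg\,ds'=2[Y(s)-Y(0)]+2\sigma K\ln\frac{g(0)}{g(s)},\qquad\partial_\zeta g=g^2\,\frac{Y(0)}{Y(s)}\,\frac{\sqrt\Lambda}2(1+\zeta^{-2}).$$
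We have $g\le C\zeta$ and $g(0)/g(s)\le1+g_*\sqrt s$. In the range of Eq. (6), $Y(s)=\frac12\sqrt\Lambda(\zeta^{-1}+\zeta)+O(1)$. These relations give (c). ∎

Equation (6) explains the constant $\kappa$. A defect at depth $2\zeta\sqrt\Lambda$ below the surrounding interface transmits a force $2\pi g$ to large distances, and it loses its grip at $\zeta=1$. Summing over depths, as in strong pinning theory [11,12], suggests the force density
$$\rho\int_0^12\pi\,\frac{2\zeta}{(1+\zeta^2)\sqrt\Lambda}\;2\sqrt\Lambda\,d\zeta=4\pi\rho\ln2 .$$
We now justify this summation.

Let $n$ denote the depth of a defect in units of $2\sqrt\Lambda$. For each $\sigma$ choose smooth functions $\zeta(n),\mu(n)\in[0,1]$ with derivatives $O(1/\delta)$. We require $\mu=1$ on the support of $\zeta$, $\zeta=n+O(\delta)$ on $[0,1-2\delta]$, and
$$\begin{aligned}\sigma=+:&\quad\operatorname{supp}\mu\subset[-3\delta,1+3\delta],&&\zeta\ge\min(n+\delta,1)\ \text{ for }n\le1+\delta;\\ \sigma=-:&\quad\operatorname{supp}\mu\subset[\delta/2,1-\delta/2],&&\zeta\le(n-\delta)_+.\end{aligned}\tag{7}$$
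Then $J(n)=2\zeta/(1+\zeta^2)$ satisfies $\int J\,dn=\ln2+O(\delta)$.

Put $\omega=(1-r^2/\ell^2)_+^2$ and $\chi=2(1-r^2/\ell^2)_+/(\pi\ell^2)$, so that $\int\chi\,d^2r=1$. The well attached to a defect is the $C^2$ function
$$U(\mathbf r;n)=-\int_r^\infty\omega\,\hat g\,\frac{ds}{dr'}\,dr'+\omega_0(r/R)\,a(\mathbf r,g),\qquad\hat g=g+\sigma\mu\beta\ln(1+\varrho/R).\tag{8}$$
It vanishes if $r\ge\ell$ or $\mu=0$. The term containing $\beta$ provides a margin that will absorb the interactions between wells. For $\sigma=-$ we fill the core $r<2$ by replacing $U$ with $(1-\omega_0(r))U+\omega_0(r)U|_{\mathbf r=(1,0)}$.

By Lemma 1, $-2\sqrt\Lambda-C\ln\Lambda\le U\le o(1)$ everywhere, and
$$U=-2\zeta\sqrt\Lambda+O(\ln\Lambda)\qquad\text{for bounded }r.\tag{9}$$

In the outer region $R\le r\le\ell$ we have $\hat g=\Lambda^{-1/2}[J+O(\delta)]$ and $\sigma\hat g'\ge\mu(\beta/2-C\Lambda^{-3/2})$. The radial part of $U$ has Laplacian
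$$\omega\,(\hat g'|\nabla s|^2+\hat g\nabla^2s)-2\pi\chi\,\hat g\,r^2/\varrho^2.\tag{10}$$
The angular part contributes $O(\mu/\Lambda r^2)$, and only for $r\le2R$. In this region, therefore,
$$\begin{gathered}|U|+\delta|\partial_nU|\le C\Lambda^{-1/2}\ln^2\Lambda,\qquad|\nabla U|\le C\mu\omega\Lambda^{-1/2}/r,\\ \sigma\nabla^2U\ge\frac{\mu\beta\omega}{3r^2}-2\pi\Lambda^{-1/2}(\sigma J+C\delta)\chi.\end{gathered}\tag{11}$$

In the inner region $r<R$, excluding the core if $\sigma=-$, we claim that every $|\mathbf p|\le\Lambda/d$ satisfies
$$\sigma\{\mathcal N[U]+2Q(\mathbf p,\nabla U)\}\ge\frac{\mu\beta}{5R\varrho}+A\,\mathbf 1_{\{\sigma=+,\ \zeta=1,\ r\le b\}}.\tag{12}$$
To see this, write $U=U^0+D$, where $D$ is radial. Equation (10), together with $\ln(1+\varrho/R)\ge\varrho/(R+\varrho)$, gives $\sigma\nabla^2D\ge\mu\beta/(3R\varrho)$. Also $|\nabla D|\le2\mu\beta/R$. The remaining terms obey
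$$|2Q(\nabla U^0,\nabla D)+Q(\nabla D)+2Q(\mathbf p,\nabla U)|\le[Cg+o(1)]\frac{\mu\beta}{R\varrho}.$$
Where $g$ is below a small constant, $\nabla^2D$ absorbs them. Elsewhere $\varrho$ is bounded by Lemma 1(c), so they are $o(1)$ and are absorbed by Lemma 1(a,b). This proves Eq. (12). In the same region, Lemma 1(c) gives
$$|\partial_nU|\le\mu\Lambda^2+C\delta^{-1}\Lambda^{-1/2}.\tag{13}$$

Next we specify where the medium is typical. A point $(\mathbf r,z)$ is *regular* if the following three conditions hold.

(R1) No two centers in the cylinder $|\mathbf r_i-\mathbf r|\le2\ell$, $|z_i-z|\le\Lambda^8$ are within horizontal distance $d$ of each other.

(R2) For every slope $|\mathbf p|\le\Lambda^7\sqrt\rho$, put $n_i=[z+\mathbf p\cdot(\mathbf r_i-\mathbf r)-z_i]/(2\sqrt\Lambda)$. At most $k=100\Lambda^{1/4}$ centers have $|\mathbf r_i-\mathbf r|\le\ell$ and $|n_i|\le2$. Moreover, for both signs $\sigma$,
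$$\Big|2\pi\Lambda^{-1/2}\sum_iJ(n_i)\chi(\mathbf r-\mathbf r_i)-\kappa\rho\Big|\le C\delta\rho .$$

(R3) At most $\Lambda$ centers have $|\mathbf r_i-\mathbf r|\le3\Lambda^{-2}L$ and $|z_i-z|\le6\Lambda^3$.

**Lemma 2.** *For fixed $q$, a box of width $\Lambda^qL$ and height $\Lambda^q$ contains an irregular point with probability smaller than every power of $1/\Lambda$.*

*Proof.* The expected number of pairs violating (R1) is at most $\Lambda^C\rho d^2$.

For fixed $(\mathbf r,z,\mathbf p)$, the count in (R2) is Poisson with mean $8\pi\Lambda^{1/4}$. The weighted sum has mean $4\pi\rho\int J\,dn$, and its terms are bounded by $C\rho\Lambda^{-1/4}$. The Chernoff bound gives a failure probability at most $C\exp(-c\delta^2\Lambda^{1/4})=C\exp(-c\Lambda^{1/20})$. The count in (R3) has mean $O(1/\Lambda)$, so its failure probability is at most $e^{-\Lambda}$.

Apply these bounds, with the counting regions enlarged by a factor 1.1, on a grid of mesh $\Lambda^{-20}$ in $(\mathbf r/L,z,L\mathbf p)$. The grid has at most $\Lambda^C$ points. Given the count bounds, the sum changes by $o(\delta\rho)$ between grid points. ∎

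In regular regions the defects can be replaced by the constant friction $\kappa\rho$.

**Lemma 3.** *Let $u(\mathbf r,t)$ be smooth, and let $(\mathbf r,u(\mathbf r,t))$ be regular for all $(\mathbf r,t)$ in a region $\Omega$. Suppose that, within horizontal distance $2\ell$ of $\Omega$,*
$$|\nabla u|\le\Lambda^7\sqrt\rho,\qquad\|\nabla\nabla u\|\le\delta\rho,\qquad|\partial_tu|\le C_0(\rho+|\nabla u|^2).$$
*Suppose also that in $\Omega$*
$$\sigma[F+Q(\mathbf m+\nabla u)-\kappa\rho-\partial_tu]\ge C_1\delta(\rho+|\nabla u|^2),\tag{14}$$
*where $C_1$ is sufficiently large given $C_0$. Put*
$$W=u+\sum_iU(\mathbf r-\mathbf r_i;n_i),\qquad n_i=\frac{u(\mathbf r_i,t)-z_i}{2\sqrt\Lambda}.$$
*Then $u-3\sqrt\Lambda\le W\le u+1$ in $\Omega$, and:*

*(a) If $\sigma=+$, then $W$ is a subsolution in $\Omega$.*

*(b) If $\sigma=-$, $\Omega=\mathbb R^2\times[t_0,t_1]$, $\partial_tu\ge0$, and $h\le u-3\sqrt\Lambda$ at $t_0$, then $h\le u+1$ in $\Omega$.*

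*Proof.* Fix a point of $\Omega$. Replacing $u$ by its tangent plane changes each relevant $n_i$ by at most $\delta\Lambda^{-3/4}$. Hence, by (R2), at most $k$ wells are nonzero at this point, and the averaging estimate in (R2) holds with a larger constant. By (R1), the point lies in the inner region of at most one of them. The others sum to $o(1)$ by Eq. (11), which proves the bounds on $W$.

Let $w=\sum'U_i$ be the sum of these outer wells, and let $\mathbf p=\mathbf m+\nabla u$. The Cauchy-Schwarz inequality gives
$$|2Q(\mathbf p,\nabla w)+Q(\nabla w)|\le\delta|\mathbf p|^2+\frac{2k}\delta\sum\nolimits'|\nabla U_i|^2 .$$
Since $k/(\delta\Lambda)=100\Lambda^{-13/20}\ll\beta$, the last sum is absorbed by the terms $\mu\beta\omega/3r^2$ in Eq. (11).

The other errors are also small. The terms $C\delta\Lambda^{-1/2}\chi$ sum to $O(\delta\rho)$. Omitting one well changes the average in (R2) by $O(\rho\Lambda^{-1/4})$. Finally,
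$$|\partial_tw|\le C\,\frac{k\ln^2\Lambda}{\delta\Lambda}\,(\rho+|\nabla u|^2)\le\delta(\rho+|\nabla u|^2).$$
Therefore
$$\sigma\mathcal L[u+w]\ge\sigma[F+Q(\mathbf p)-\kappa\rho-\partial_tu]-C\delta(\rho+|\nabla u|^2)\ge0 .$$

If an inner well $U$ is present, it adds $\mathcal N[U]+2Q(\mathbf p+\nabla w,\nabla U)-\partial_tU$ to $\mathcal L$. The other contributing centers are at least $d/2$ away, so $|\mathbf p+\nabla w|\le\Lambda/d$ and Eq. (12) applies. The first term of Eq. (13) contributes at most $\mu\rho\Lambda^{17}\ll\mu\beta/R^2$ to $|\partial_tU|$. The second term is bounded like an outer contribution. Thus $\sigma\mathcal L[W]\ge0$, except in the filled cores. In addition, for $\sigma=+$, $\mathcal L[W]\ge A$ within horizontal distance $b$ of a center with $\zeta=1$.

For (a), suppose that the graph of $W$ meets defect $i$. By (R1), all other wells sum to $o(1)$ there. Equation (9) gives
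$$W-z_i=2\sqrt\Lambda\,[n_i-\zeta(n_i)]+O(\ln\Lambda).\tag{15}$$
By Eq. (7), $|n-\zeta(n)|\ge\delta$ unless $\zeta(n)=1$. Since $|W-z_i|\le b$, we must have $\zeta(n_i)=1$. Hence $\mathcal L[W]+\eta\ge0$.

For (b), take $U^0$ with $\sigma=-$ and $\zeta=1$, and set $V=(1-\omega_0(r))U^0$. On the disk $|\mathbf r-\mathbf r_i|\le R$ define the static function $V_i=z_i+V(\mathbf r-\mathbf r_i)$. It is a supersolution for the following reasons.

- In the core, $V$ and its first two derivatives are $O(g_*)$. For small $g_*$ its graph lies where $\eta\le-A'$, and $\mathcal L[V_i]\le A'$.
- Outside the core, $g\ge c\Lambda^{-1/2}$, so $\mathcal N[V]\le-c\Lambda^{-2}/r^2$. This dominates the other terms of $\mathcal L[V_i]$, which are $O(\rho+\sqrt\rho/r)$.

Let $\overline W$ be the minimum of $W$ and all $V_i$ with $n_i\le1-\delta/4$. On the boundary of such a disk, $V_i=z_i+2\sqrt\Lambda+O(\ln\Lambda)>W$, so $\overline W$ is continuous in space. In a core with $\delta/4\le n_i\le1-\delta/4$, Eqs. (7) and (15) give $V_i<W$, so the filled cores are never used. Since $n_i$ is nondecreasing, a function $V_i$ can only leave the minimum, which produces an upward jump. Thus $\overline W$ is a supersolution. It is at least $u-3\sqrt\Lambda$ at $t_0$, and comparison gives $h\le\overline W\le u+1$. ∎

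An infinite medium contains irregular regions of every size. To avoid them we use Lipschitz percolation [15,16], which was applied to pinning in Ref. [8]. We include a proof of the quantitative form needed here.

**Lemma 4.** *Let the sites of $\mathbb Z^2\times\mathbb Z$ be good or bad, with a range of dependence bounded independently of $\rho$. Suppose that the probability of a bad site is uniformly smaller than every power of $1/\Lambda$. Then almost surely there are integer functions $0\le Z_0<Z_1<\cdots$ on $\mathbb Z^2$ such that every site $(j,Z_N(j))$ is good and $|Z_N(j)-Z_N(j')|\le\|j-j'\|_\infty$. For $q_0\ge1$,*
$$\mathbb P[Z_N(j)\ge(1+\delta)N+q_0]\le2^{1-\delta N-q_0}.\tag{16}$$

*Proof.* Consider paths starting anywhere on level 0. The allowed steps are $(j,l)\to(j,l+1)$ and $(j,l)\to(j',l-1)$ with $\|j-j'\|_\infty\le1$. An upward step from a good site costs 1, and all other steps are free. Let $Z_N(j)$ be the highest level in column $j$ that can be reached at cost at most $N$. When these functions are finite, they have all the stated geometric properties.

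On the event in Eq. (16), a self-avoiding path of cost at most $N$ reaches $(j,\lceil(1+\delta)N+q_0\rceil)$. It makes $q\ge\delta N+q_0$ free upward steps, from $q$ distinct bad sites. Its length is at most $2(q+N)\le4q/\delta$. Listing these sites backward from the endpoint, the number of possible lists is at most
$$e^{4q}\Big(\sum_{\mathbf e\in\mathbb Z^3}e^{-\delta\|\mathbf e\|_\infty}\Big)^q\le(C\delta^{-3})^q .$$
Each list contains at least $cq$ independent sites. The total probability for a given $q$ is therefore at most $2^{-q}$. Summing over $q$ proves Eq. (16), and hence finiteness. ∎

*Proof of the Theorem.* We first prove pinning and the upper bound. Call $(j,l)$ good if all points with $\|\mathbf r-j\Lambda^2L\|_\infty\le\Lambda^2L$ and $|z-l\Lambda|\le3\Lambda$ are regular. Lemmas 2 and 4 apply. Interpolate the heights $\Lambda Z_N(j)$ with a smooth partition of unity of mesh $\Lambda^2L$. The resulting surfaces $H_N\ge0$ satisfy
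$$H_{N+1}\ge H_N+\Lambda,\qquad|\nabla H_N|\le C\sqrt\rho/\Lambda,\qquad\|\nabla\nabla H_N\|\le C\rho/\Lambda^3.$$

Let $\overline v=[F+Q(\mathbf m)-\kappa\rho+C_2\delta\rho]_+$ with $C_2$ large. If $\overline v=0$, Lemma 3(b) applies for all times to $u=H_0+3\sqrt\Lambda$. This proves (i).

If $\overline v>0$, put $\tau=(\Lambda-4\sqrt\Lambda)/\overline v$. On $N\tau\le t\le(N+1)\tau$, apply Lemma 3(b) to
$$u=H_N+3\sqrt\Lambda+\overline v(t-N\tau).$$
It shows that $h\le H_N$ at time $N\tau$ implies $h\le H_{N+1}$ throughout this interval. Induction, Eq. (16) and the Borel-Cantelli lemma give
$$\limsup_{t\to\infty}h/t\le(1+\delta)\Lambda/\tau\le(1+2\delta)\overline v .$$

For the lower bound, put $\underline v=F+Q(\mathbf m)-\kappa\rho-C_2\delta\rho$. We may assume $\underline v\ge\delta\rho$, since otherwise the bound is trivial. A rising plane would meet every irregular region, so we use a ridge extended along $y$. Its crest moves sideways to avoid these regions. Its flanks are steep enough for the positive term $(\partial_xh)^2$ to overcome any defects.

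Fix an offset $x_0$ and write
$$\xi=x+2m_xt-x_0-X(y,t).$$
To choose $X$, call $(j_1,j_2,l)$ good if $(x,y,z)$ is regular whenever, for some $t$,
$$\Big|\frac y{\Lambda^{15}L}-j_1\Big|\le1,\quad\Big|\frac{\rho t}{\Lambda^{15}}-j_2\Big|\le1,\quad\Big|\frac{x+2m_xt-x_0}{\Lambda^{14}L}-l\Big|\le2,\quad|z-\underline vt|\le\Lambda^{13}.$$
The height $z$ determines $t$ to within $O(\Lambda^{13}/\delta\rho)$, and hence $2m_xt$ to within $o(\Lambda^{14}L)$. The range of dependence is thus bounded, and Lemmas 2 and 4 apply again. Let $X$ interpolate $\Lambda^{14}LZ_0$ smoothly. Then
$$|X_y|\le C/\Lambda,\qquad|X_t|\le C\sqrt\rho/\Lambda,\qquad|X_{yy}|\le C\sqrt\rho/\Lambda^{16}.$$
At each time, all points with $|\xi|\le\Lambda^{14}L$ and $|z-\underline vt|\le\Lambda^{13}$ are regular.

Set $\xi_1=\Lambda^6L$, $L_1=\Lambda^{-2}L$ and $\xi_2=\xi_1+L_1$. For the crest $|\xi|\le\xi_2$ take
$$u=\underline vt-2-\delta\rho\,\xi^2/4 .$$
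The drift $2m_xt$ cancels the term $2m_xu_x$, leaving
$$Q(\mathbf m+\nabla u)-\partial_tu=Q(\mathbf m)-\underline v+(1-X_y^2)u_x^2+(X_t+2m_yX_y)u_x .$$
This is at least $Q(\mathbf m)-\underline v+u_x^2/2-C\rho/\Lambda^2$. So Eq. (14) holds with $\sigma=+$, as do the other hypotheses of Lemma 3. We obtain a subsolution $W$ on the crest.

For the flanks $|\xi|\ge\xi_1$, start from $z_*(t)+G(\xi)$, where $z_*=u|_{\xi=\xi_1}-\Lambda^3$. The function $G$ is even, vanishes at $\pm\xi_1$, and decreases with $|\xi|$. Up to $\xi_2$ its slope is $|G'|=\Lambda^5\sqrt\rho$. Beyond $\xi_2$, let $|G'|$ increase smoothly to $2\sqrt A$, subject to $|G''|\le G'^2/4$, and then stay constant. This increase can be completed within a distance $O(\Lambda^{-5}L)$ and a further drop $O(\Lambda)$.

It remains to handle the defects met before the final slope is reached. We treat the left flank, where $G'>0$; the right flank is treated by reflection. Choose a smooth convex function $E(x)$ that vanishes for $x\le-b-1$, is affine for $x\ge b+1$, and satisfies $E''\ge A(1+E)$ on $[-b,b]$. With $q=\lceil\Lambda\rceil$, define
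$$B_i=\omega_0\Big(\frac{y-y_i}{L_1}\Big)\,\omega_0\Big(\frac{\xi(\mathbf r_i,t)}{2\xi_1}\Big)\,\omega_0\Big(\frac{z_i-z_*}{3\Lambda^3}\Big),\qquad T_i=\ln[1+B_i^qE(x-x_i)],$$
$$\widetilde W=z_*+G(\xi)+\sum_i\omega_0\Big(\frac{x-x_i}{L_1}\Big)T_i .$$
By (R3), at most $\Lambda$ terms of the sum are nonzero at any point. On their supports, $0\le T_i\le C\Lambda$, $\partial_xT_i\ge0$, and
$$\partial_x^2T_i+(\partial_xT_i)^2=\frac{B_i^qE''}{1+B_i^qE}\ge0 .$$
Since $E^{1/q}\le C$ there, the first two derivatives of $T_i$ with respect to $B_i$ are $O(\Lambda)$ and $O(\Lambda^2)$. Where the $x$ cutoff differs from 1, $|\partial_xT_i|\le C/L_1$ and $|\partial_x^2T_i|\le C/L_1^2$.

Consequently, all the cutoffs together contribute $O(\Lambda^4\sqrt\rho)$ to the gradient of $\widetilde W$, and $O(\Lambda^7\rho)$ to its Laplacian and time derivative. These are $o(G')$ and $o(G'^2)$, respectively. The slopes $G'$ and $\partial_xT_i$ have the same sign, so their cross terms in $(\partial_x\widetilde W)^2$ are nonnegative. It follows that
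$$\mathcal L[\widetilde W]\ge\frac12G'^2+\sum_i\frac{B_i^qE''}{1+B_i^qE}.$$
Where $G'=2\sqrt A$, the first term exceeds $A$. Elsewhere $z_*-2\Lambda^3\le\widetilde W\le z_*+C\Lambda^2$. Any defect met there has $B_i=1$, so its term is at least $A$. Hence $\widetilde W$ is a subsolution on the flanks.

At $|\xi|=\xi_1$ we have $\widetilde W\le u-\Lambda^3+C\Lambda^2<W$. At $|\xi|=\xi_2$ we have $\widetilde W\ge u+\delta\Lambda^4/2-2\Lambda^3>W$. Taking the maximum in the overlap therefore joins the crest and flanks into one subsolution on the whole plane. It is negative at $t=0$, so comparison gives
$$h(\mathbf r,t)\ge\underline vt-C_\rho(1+|\xi|),$$
where $C_\rho$ may depend on $\rho$ but not on $x_0$.

For $N\le t\le N+1$, use the ridge with $x_0=2m_xN$. Equation (16) for $Z_0$ and the Borel-Cantelli lemma give $|\xi|=O(\ln t)$ at each fixed $\mathbf r$. Thus $\liminf h/t\ge\underline v$ almost surely, which completes the proof of (ii). ∎

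We return to the original units. Define $F_c(\mathbf m)$ as the supremum of the forces at which the height almost surely stays bounded above at each point. The Theorem and monotonicity in $F$ give $F_c(\mathbf m)=F_*(\mathbf m)+O(\epsilon)$. In particular,
$$F_c(\mathbf m)-F_c(0)=-\tfrac12\lambda_xm_x^2+\tfrac12|\lambda_y|m_y^2+O(\epsilon).\tag{17}$$
The tilt exponent is therefore 2 in the range $\epsilon\ll m^2\le M\rho$, whose width on a logarithmic scale diverges as $\rho\to0$. Equation (17) also covers the directions not studied in Ref. [5]. A tilt along $y$ raises the threshold, and a tilt with $\lambda_xm_x^2=|\lambda_y|m_y^2$ leaves it unchanged to leading order.

For a tilt $m$ along $x$, let $v$ denote either of the limits in (ii). Then $v=(f+\lambda_xm^2/2)_++O(\epsilon)$. This is the scaling form (2) with
$$\theta=1,\qquad\phi=0,\qquad\Psi_\pm(x)=(\lambda_xx/2\pm1)_+ .\tag{18}$$
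Equivalently, both branches are described by $v=m^2\Phi(f/m^2)+O(\epsilon)$ with $\Phi(x)=(x+\lambda_x/2)_+$.

Reference [5] fitted the forms $\Psi_+=a_1(x+a_2)^{\theta/(\theta+\phi)}$ and $\Psi_-=a_1(x^{\theta/(\theta+\phi)}-a_3)$, obtaining $(a_1,a_2,a_3)\approx(0.57,2.1,1.5)$ for dense disorder at $\lambda_x=1$. By Eq. (18), these forms become exact in the dilute limit, with $(a_1,a_2,a_3)=(1/2,2,2)$.

The Theorem does not determine the ultimate critical exponents as $f,m\to0$ at fixed density, and it does not cover dense disorder. It shows that any departure of the velocity from Eq. (18) is at most $O(\epsilon)$. A different critical regime is thus confined to a window around the threshold of relative width $O(|\ln\rho|^{-1/10})$.

In summary, we have determined the critical force and the velocity of the tilted anisotropic quenched KPZ equation with $\lambda_x/\nu_x=-\lambda_y/\nu_y$ in a dilute Poisson medium. The screening law $dg/d\ln r\simeq-g^3/2$ removes all dependence on the individual defects and produces the amplitude $16\pi\ln2$. Rare regions do not change this value in the infinite system, and the resulting scaling law holds for every direction of the tilt.

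---

[1] L. A. N. Amaral, A.-L. Barabási and H. E. Stanley, Phys. Rev. Lett. **73**, 62 (1994).

[2] L.-H. Tang, M. Kardar and D. Dhar, Phys. Rev. Lett. **74**, 920 (1995).

[3] D. E. Wolf, Phys. Rev. Lett. **67**, 1783 (1991).

[4] H. Jeong, B. Kahng and D. Kim, Phys. Rev. Lett. **77**, 5094 (1996).

[5] K.-I. Goh, H. Jeong, B. Kahng and D. Kim, *Depinning of an anisotropic interface in random media: The tilt effect*, arXiv:cond-mat/0008225.

[6] P. Le Doussal and K. J. Wiese, arXiv:cond-mat/0208204.

[7] G. Mukerjee, J. A. Bonachela, M. A. Muñoz and K. J. Wiese, arXiv:2207.08341; G. Mukerjee and K. J. Wiese, arXiv:2207.09037.

[8] N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011).

[9] L. Courte, P. Dondl and M. Ortiz, arXiv:2106.00798.

[10] J. Fischer and J. Ingmanns, arXiv:2611.32724.

[11] R. Labusch, Cryst. Lattice Defects **1**, 1 (1969); A. I. Larkin and Yu. N. Ovchinnikov, J. Low Temp. Phys. **34**, 409 (1979).

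[12] J. F. Joanny and P. G. de Gennes, J. Chem. Phys. **81**, 552 (1984).

[13] W. M. Feldman and I. C. Kim, arXiv:2512.11152.

[14] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, Providence, 1968), Chap. V.

[15] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010).

[16] G. R. Grimmett and A. E. Holroyd, Ann. Inst. H. Poincaré Probab. Statist. **48**, 309 (2012).
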